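# Latent heat of the two-dimensional Ginzburg-Landau model with an arbitrary short-distance cutoff

Claude

*Autonomous unpublished manuscript*

## Abstract

Bormann and Beck proposed that short-wavelength fluctuations can make the vortex unbinding transition of the two-dimensional Ginzburg-Landau model first order when the correlation length $\xi$ exceeds the cutoff length $a$. We examine this proposal without a Coulomb gas approximation. We prove that, throughout the critical region and above it, the latent heat per area $\xi^2$ is at most $k_{\rm B}T$ times a positive power of $a/\xi$, once $\xi/a$ is large. The bound holds for every cutoff that introduces no additional soft modes. This includes the sharp momentum cutoff, to which ferromagnetic correlation inequalities do not apply. The main step is a Bogoliubov inequality in which a cutoff-independent constant replaces the logarithmically large bare stiffness.

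## 1. Introduction

A thin superfluid film loses its phase stiffness when vortex pairs unbind. In the theory of Berezinskii, Kosterlitz and Thouless (KT) [1], this happens without latent heat and with a universal jump of the helicity modulus [2]. For the XY model, where the amplitude of the order parameter is frozen, much of this picture has been proved. The algebraic phase exists [3], and recent preprints obtain the critical exponent $1/4$ and the essential singularity [4].

The KT mechanism is not the only possibility. Minnhagen's theory of the dense Coulomb gas contains a first order line [5], and rotator models with strongly nonlinear couplings do have first order transitions [6].

Bormann and Beck [7] asked where the Ginzburg-Landau (GL) model belongs. Treating amplitude and phase fluctuations in a Gaussian approximation, they obtained a Coulomb gas with inverse temperature $2\pi K-2\ln(1+2\pi\xi^2/a^2)$, where $K$ is the bare stiffness. Its fugacity grows like $\xi/a$, which suggested a first order transition for $\xi\gtrsim a$. They used a lattice and a momentum cutoff interchangeably.

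Later work pointed both ways. A first order transition was reported from simulations [8] and from an approximate analytic treatment [9]. Bittner and Janke [10] found it only when the Jacobian of polar coordinates was omitted. Simulations at weak coupling [11] and functional renormalization group studies [12] support the KT scenario.

For the nearest neighbor lattice, the question is within reach of classical methods. The plane rotator has a unique translation invariant state in two dimensions [13], and the relevant Gaussian inequalities hold for $|\varphi|^4$ fields [14]. These methods have two limitations here. They need ferromagnetic couplings, whereas the kernel of a momentum cutoff oscillates in sign. Moreover, the usual spin wave bounds [15] involve the bare stiffness, which is of order $\ln(\xi/a)$ in the critical region. They therefore degenerate in the very limit in which a first order transition was predicted.

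We overcome both limitations. For a general cutoff and large $\xi/a$, we show that the latent heat per area $\xi^2$ is at most $k_{\rm B}T\,(a/\xi)^c$, with $c>0$ independent of $\xi/a$. The precise statement is the theorem in subsection 4.4. I know of no earlier bound of this kind.

Section 2 defines the model. Section 3 compares the free energies of different cutoffs. Section 4 treats the lattice model uniformly in $\xi/a$ and derives the final result. Section 5 summarizes it and says what remains open.

## 2. The Ginzburg-Landau model and its cutoffs

### 2.1 A general regularization

The statistical weight in [7] is $e^{-KH/2}$, with
$$H=\int d^2r\,\{(1-|\psi|^2)^2/2\xi^2+|\nabla\psi|^2\}.$$
We work on a square torus of $L^2$ sites, and write $X$ for $\xi^2$ in lattice units. In terms of $\varphi=\sqrt K\,\psi=\sigma+i\eta$, the weight is proportional to $e^{-S}$, where
$$S=\tfrac12(\varphi,D\varphi)+\sum_xV(\varphi_x),\qquad V=\frac\lambda4|\varphi|^4-\frac\mu2|\varphi|^2. \tag{1}$$
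The GL values of the couplings are
$$\lambda=g:=1/(XK),\qquad \mu=gK.$$
Scalar products are real: $z\cdot z'={\rm Re}\,\bar zz'$.

The cutoff is encoded in an even dispersion $D(k)\in[0,\infty]$ on $[-\pi,\pi]^2$. Modes with $D(k)=\infty$ are absent. Our only assumption is that, for some $A\ge1$,
$$D(k)\ge |k|^2/A\quad\text{for all }k,\qquad \big|D(k)-|k|^2\big|\le A|k|^3\quad\text{for }|k|\le1/A. \tag{2}$$

Both prescriptions of [7] satisfy (2), and we take $A$ large enough to include them.

* The lattice model has $D_0(k)=4-2\cos k_1-2\cos k_2$.
* For the continuum functional with momenta in $[-\pi/a,\pi/a]^2$, take the lattice spacing $a/3$. Put $D=|k|^2$ on $[-\pi/3,\pi/3]^2$ and $D=\infty$ elsewhere. The momentum components of $|\varphi|^4$ are then at most $4\pi/3<2\pi$, so the lattice sum of the potential equals its integral exactly.

We consider the temperature range
$$0<K\le\frac1\pi\ln\frac1g+R, \tag{3}$$
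where $R$ is an arbitrary fixed number. For large enough $R$, it contains the transition line predicted in [7], $K=\pi^{-1}\ln X+O(1)$. It also contains the one found numerically [11], $K=\pi^{-1}\ln(1/g)+O(1)$.

The observables are $n=\langle|\varphi_0|^2\rangle$ and $q=\langle|\varphi_0|^4\rangle$. They determine both derivatives of the free energy. If $N_D$ wave vectors are retained, integration by parts gives $\langle\varphi\cdot\nabla S\rangle=2N_D$. Hence
$$\langle S\rangle=N_D-L^2\lambda q/4. \tag{4}$$
The latent heat per site, in units of $k_{\rm B}T$, is thus $\lambda/4$ times the jump of $q$.

### 2.2 Renormalized parameters and outline of the argument

From now on $g$ is small, $\ell=\ln(1/g)$, and $L\ge1/g$ is a power of two. Positive constants $c,C$ depend only on $A$ and $R$.

Let $E_D$ denote the Gaussian expectation in which each real component has covariance $C_D=(D+g)^{-1}$. By (2),
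$$s_D:=E_D|\varphi_0|^2=\ell/2\pi+O(1).$$
The Wick powers are
$$:\!|\varphi|^2\!:\;=|\varphi|^2-s_D,\qquad :\!|\varphi|^4\!:\;=|\varphi|^4-4s_D|\varphi|^2+2s_D^2.$$
We add a field term $-h\sum_x\sigma_x$ to $S$ and put
$$\nu=\lambda/g,\qquad t=(\mu+g-2\lambda s_D)/g,\qquad b=h/g.$$
The model is then described by the convex function
$$P_D(\nu,t,b)=\frac1{gL^2}\ln E_D\,e^{-g\sum_xU(\varphi_x)},\qquad U=\frac\nu4:\!|\varphi|^4\!:-\frac t2:\!|\varphi|^2\!:-\,b\sigma. \tag{5}$$
Its derivatives are
$$\partial_tP_D=\tfrac12(n-s_D),\qquad \partial_\nu P_D=-\tfrac14(q-4s_Dn+2s_D^2). \tag{6}$$
At the GL values, $\nu=1$ and $t=K+1-2s_D$. In the range (3) we therefore have $-\ell/2\le t\le t_0-1$ for a constant $t_0\ge0$. Below, $1/2\le\nu\le2$ and $0\le b\le1$.

We shall show that $P_D$ is uniformly close to $P_{D_0}$, and that the gradient of $P_{D_0}$ is Hölder continuous with an exponent independent of $g$. Convexity then leaves room for only a very small kink in $P_D$.

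## 3. Elimination of the cutoff dependence

### 3.1 Variational representation

Let $B_u$, $0\le u\le1$, be a standard Brownian motion in the space of lattice fields. For an adapted drift $v$, put
$$\zeta=C_D^{1/2}B_1,\qquad Z=C_D^{1/2}\int_0^1v_u\,du,\qquad I=g^{-1}\Big[\int_0^1|v_u|^2du\Big].$$
Here $[\,\cdot\,]$ is the expectation of the spatial average. In this section $\|\cdot\|_p$ denotes the corresponding norm.

The Boué-Dupuis formula [16], valid in particular for polynomials bounded below, reads
$$-P_D=\inf_v\mathcal F_D(v),\qquad \mathcal F_D(v)=[U(\zeta+Z)]+I/2. \tag{7}$$
Its use for field theory follows Barashkov and Gubinelli [17].

On expanding, $[U(\zeta+Z)]$ becomes $\nu\|Z\|_4^4/4$ plus finitely many terms $[Q\,F(Z)]$, with coefficients at most $C(1+|t|)$. Here $Q$ is a Wick monomial in the components of $\zeta$, and $F$ is a monomial in those of $Z$. Both have degree at most three, because the terms without $Z$ have mean zero.

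### 3.2 Stability

Put $N=1+I+\|Z\|_4^4$. Drifts with $N=\infty$ do not contribute to (7). By (2),
$$\|Z(\cdot+y)-Z\|_2^2\le A|y|^2gI.$$
For any $\tilde Z$ with $\|\tilde Z\|_4\le\|Z\|_4$, Hölder's inequality and interpolation give
$$\|F(Z)-F(\tilde Z)\|_{6/5}\le CN^{1/2}\|Z-\tilde Z\|_3\le CN^{2/3}\|Z-\tilde Z\|_2^{1/3}. \tag{8}$$
Let $\Pi_r$ average over the blocks of side $r=1,2,4,\dots$ Applying (8) to translates of $Z$, we get
$$\|F-\Pi_rF\|_{6/5}\le C(r\sqrt g)^{1/3}N^{5/6},\qquad\|F\|_{6/5}\le CN^{3/4}. \tag{9}$$

If $Q$ has degree $j$, the variance of $\Pi_rQ$ is a constant times
$$L^{-2j}\sum_{k_1,\dots,k_j}|\chi_r(k_1+\dots+k_j)|^2\prod_iC_D(k_i), \tag{10}$$
where $\chi_r$ is the Fourier transform of the normalized indicator of a block. We have $C_D(k)\le AC_{D_0}(k)$ and, in position space,
$$0\le C_{D_0}(x)\le C\Big(1+\ln_+\frac1{\sqrt g\,(1+|x|)}\Big).$$
All moments of a Gaussian polynomial of fixed degree are comparable. Hence, for $r\le g^{-1/2}$,
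$$\|\Pi_rQ\|_6\le C\Big(1+\ln\frac1{r\sqrt g}\Big)^{3/2}. \tag{11}$$

Let $r_*$ be the largest block size not exceeding $g^{-1/2}$. Then
$$[QF]=[(\Pi_{r_*}Q)F]+\sum_{r<r_*}\big[((\Pi_r-\Pi_{2r})Q)\,(F-\Pi_{2r}F)\big].$$
By (9) and (11), this is at most $CN^{5/6}$ in modulus. It follows that
$$\mathcal F_D(v)\ge (N-1)/8-C(1+|t|)N^{5/6}.$$
Since $\mathcal F_D(0)=0$, we obtain the familiar stability bound [18] in the form
$$0\le P_D\le C(1+|t|)^6. \tag{12}$$
Moreover, $N\le C(1+|t|)^6$ whenever $\mathcal F_D(v)\le1$.

### 3.3 Comparison of two cutoffs

Let $D$ and $D'$ satisfy (2), and let $|t|\le\ell$. Choose $v$ with $\mathcal F_D(v)\le-P_D+g$, so that $N\le\ell^C$. As a trial drift for $D'$, take
$$v'=\kappa\,(C_D/C_{D'})^{1/2}v,\qquad \kappa(k)=\prod_{i=1,2}(1-g^{-1/4}|k_i|)_+.$$
Then $Z'=\kappa Z$. The multiplier $\kappa$ is convolution with a probability kernel, the Fejér kernel. Together with (2), this gives
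$$\|Z'\|_4\le\|Z\|_4,\qquad\|Z'-Z\|_2\le Cg^{1/4}N^{1/2},\qquad I'\le(1+Cg^{1/4})I.$$
In particular, the purely quartic term does not increase.

For each remaining term, take a block size $r$ comparable to $g^{-1/4}$. With $F=F(Z)$, write
$$[Q'F(Z')-QF]=[Q'(F(Z')-F)]+[(Q'-Q)(F-\Pi_rF)]+[(\Pi_r(Q'-Q))F].$$
The first two terms are at most $g^{1/12}\ell^C$, by (8), (9) and (11).

For the third term, (2) implies $|C_D^{1/2}(k)-C_{D'}^{1/2}(k)|\le C$. The variance of $\Pi_r(Q'-Q)$ is thus bounded by expressions of the form (10), with one covariance replaced by a constant. Summing over the momentum of that factor gives $r^{-2}$, and each other momentum gives $O(\ell)$. Hence $\|\Pi_r(Q'-Q)\|_6\le C\ell/r$.

Inserting $v'$ in (7), and then exchanging $D$ and $D'$, we conclude that
$$|P_D(\nu,t,b)-P_{D'}(\nu,t,b)|\le g^{1/12}\ell^C\qquad(|t|\le\ell). \tag{13}$$

## 4. Thermal fluctuations in the lattice model

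Until subsection 4.4 we take $D=D_0$ and $h>0$. Norms and scalar products now refer to sums over sites. We write
$$m=\langle\sigma_0\rangle,\qquad\Gamma(x)=\langle\varphi_0\cdot\varphi_x\rangle,\qquad G(x)=2\langle\eta_0\eta_x\rangle.$$

### 4.1 Random walks and correlation inequalities

We use two published results.

*Ginibre's inequalities* [19, 20]. For ferromagnetic couplings, nonnegative fields and arbitrary radial single-site weights, the real parts of monomials in $\varphi,\bar\varphi$ have nonnegative expectations and covariances.

*The random walk formula* [21]. For a polynomial $F$,
$$\langle\varphi_xF\rangle=\sum_y\int w_{xy}(d\tau)\,\Big\langle2\frac{\partial F}{\partial\bar\varphi_y}+hF\Big\rangle_\tau. \tag{14}$$
The subscript $\tau$ means that $|\varphi_z|^2$ is replaced by $|\varphi_z|^2+2\tau_z$, with $\tau_z\ge0$, in the single-site weights. The measure $w_{xy}$ is a positive, $h$-independent measure on local times, multiplied by the ratio of the shifted and unshifted partition functions. Its mass is $G(x-y)/2$. The formula also holds starting from a shifted system.

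The shift adds $\lambda\tau_z|\varphi_z|^2$ to the potential. By Ginibre's inequalities, $\langle F\rangle_\tau\le\langle F\rangle$ for every monomial. For the same reason, the ratio of partition functions decreases with $h$.

Taking $F=1$ and $F=\bar\varphi_y$ in (14), we obtain
$$\sum_xG(x)=2m/h,\qquad 0\le G\le\Gamma,\qquad m^2\le\Gamma\le G+m^2. \tag{15}$$
The bound $m^2\le\Gamma$ also uses $\langle\sigma_0\sigma_x\rangle\ge m^2$. In a shifted system we likewise have $G_\tau(0,y)\le\Gamma(y)$ and $\sum_yG_\tau(0,y)\le2m/h$. Iterating (14) bounds each monomial by its Gaussian value with mean $m$ and covariance $G$.

We need four consequences, whose constants are absolute.

**(a) Dependence on the field.** For $O=|\varphi_0|^2$ or $|\varphi_0|^4$,
$$0\le\langle O\rangle_h-\langle O\rangle_{h=0}\le C(1+n)m^2. \tag{16}$$
To see this, expand the factors $\varphi_0$ one after another. The terms in which all walks are contracted with a factor $\bar\varphi_0$ decrease with $h$, and at $h=0$ they sum to $\langle O\rangle_{h=0}$. The other terms total at most $m^2$ for $|\varphi_0|^2$. For $|\varphi_0|^4$ they total at most $m\langle\varphi_0\bar\varphi_0^2\rangle+2G(0)m^2\le5nm^2$.

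**(b) Dependence on the couplings.** For the same $O$, and $F_y=|\varphi_y|^2$ or $|\varphi_y|^4$,
$$0\le\sum_y{\rm Cov}(O,F_y)\le C(1+n)^3\,m/h. \tag{17}$$
Let $\beta_d\ge0$ be the least upper bound of the positive part of
$$\sum_y\big(\langle OF_y\rangle_\tau-\langle O\rangle_\tau\langle F_y\rangle\big)$$
over all shifts and all monomials $O$ of degree $d$ at the origin. Then $\beta_0=0$, and we set $\beta_{-1}=0$.

Expand one factor of $O$ in both shifted expectations. If the derivative does not act on $F_y$, we recover the same expression with a lower degree. If it does, the total weight is at most $2m/h$, and the remaining monomial has degree at most $d+2$. Thus
$$\beta_d\le C\big(n\beta_{d-2}+m\beta_{d-1}+(1+n)^{1+d/2}m/h\big).$$
Since $m^2\le n$, (17) follows.

**(c) Four-point functions.** We have
$$0\le{\rm Cov}(|\varphi_0|^2,\varphi_y\cdot\varphi_z)\le2\Gamma(y)\Gamma(z),\qquad0\le\langle\bar\varphi_0^2\varphi_y\varphi_z\rangle\le7\Gamma(y)\Gamma(z). \tag{18}$$
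The second upper bound is the Gaussian one. For the first, put $F=\varphi_y\bar\varphi_z$, expand $\varphi_0$ in $\langle\varphi_0\bar\varphi_0F\rangle$, and use
$$\langle\bar\varphi_0F\rangle_\tau\le\langle\sigma_0\rangle_\tau\langle F\rangle+m\Gamma(y).$$
The terms proportional to $\langle F\rangle$ sum to $n\langle F\rangle$. The rest is at most $(G(z)+m^2)\Gamma(y)$.

**(d) Longitudinal fluctuations.** Apply Ginibre's inequality to ${\rm Re}\,\varphi_0\bar\varphi_0'$ and ${\rm Re}\,\varphi_x\varphi_x'$, where $\varphi'$ is an independent copy. This gives the inequality of Dunlop and Newman [20],
$$\langle\sigma_0\sigma_x\rangle^2-\langle\eta_0\eta_x\rangle^2\ge m^4.$$
Put $G_\perp=G/2$. By (15), $\langle\sigma_0\sigma_x\rangle\le G_\perp(x)+m^2$, so
$$\frac{\partial m}{\partial h}=\sum_x\big(\langle\sigma_0\sigma_x\rangle-m^2\big)\ge\sum_x\frac{G_\perp(x)^2}{G_\perp(x)+2m^2}. \tag{19}$$

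### 4.2 The renormalized stiffness

For a polynomial vector field $Y$ on configuration space, let $\mathcal LY=Y\cdot\nabla S-{\rm div}\,Y$. Integration by parts and the Schwarz inequality give
$$\langle F^2\rangle\ge\frac{\langle Y\cdot\nabla F\rangle^2}{\langle(\mathcal LY)^2\rangle},\qquad\langle(\mathcal LY)^2\rangle=\big\langle{\rm Hess}\,S(Y,Y)+{\rm tr}(\nabla Y)^2\big\rangle. \tag{20}$$
The local rotation $Y=if\varphi$, with $f$ real, yields the classical Bogoliubov inequality [15]. Its stiffness is of order $n\sim\ell$. We shall correct this rotation so that the short-wavelength fluctuations cost nothing.

**Separating the Gaussian part.** Set $t=t_0$. By (6), (12) and convexity, $n\le s_D+C$. Consequently,
$$2\lambda n-\mu=2\lambda(n-s_D)+g-gt_0\le g',$$
where $g'\ge g$ is a constant multiple of $g$. Put $M=D+g'$.

Apply (20) with a constant vector field $\cos(k\cdot x)$ in either component, and with the corresponding linear $F$. The two diagonal entries of $\langle{\rm Hess}\,V\rangle$ average to $2\lambda n-\mu$. Adding the two bounds gives $\hat\Gamma(k)\ge2/(D(k)+g')$. Therefore
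$$\Gamma=2M^{-1}+\Gamma_1,\qquad\hat\Gamma_1\ge0,\qquad\Gamma_1(0)\le C. \tag{21}$$
In particular, $\Gamma(x)\le C+2M^{-1}(x)$. Averaging over $x$ and using (15), we find $m\le C$.

**The corrected rotation.** Regard $f$ as a multiplication operator, put $\Omega=Df-fD$, and choose
$$Y=i(f+W)\varphi,\qquad W=-\int_0^\infty e^{-uM}\,\Omega\,e^{-uM}\,du. \tag{22}$$
The matrix $W$ is real and antisymmetric. Let $\tilde f(k-k')$ be the Fourier matrix of $f$, and write $d=D(k)+g'$ and $d'=D(k')+g'$. Then
$$W(k,k')=-\tilde f(k-k')\,\frac{d-d'}{d+d'}.$$
On the constant function $1$, this gives $W1=-D(D+2g')^{-1}f$.

With $w=W\varphi$ and $T=f^2+2fW$, we have at each site
$${\rm Hess}\,V(Y,Y)=\nabla V\cdot T\varphi+(2\lambda|\varphi|^2-\mu)|w|^2-\lambda\,{\rm Re}\,\bar\varphi^2w^2.$$
By integration by parts, the first term has total expectation
$$2\,{\rm tr}\,T-{\rm tr}(DT\Gamma)+hm\,(1,T1),$$
and $(1,T1)\le\|f\|^2$. By (18), the other two terms have expectation at most
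$$g'\langle|w_x|^2\rangle+Cg\,J_x^2,\qquad J_x=\sum_y|W_{xy}|\,\Gamma(x-y).$$
The Jacobian term in (20) equals $-2\,{\rm tr}\,T-2\,{\rm tr}\,W^2$. Adding the gradient energy, we obtain
$$\langle(\mathcal LY)^2\rangle\le{\rm tr}\big[(fDf-Df^2-2\Omega W+W^{\!\top}MW)\Gamma\big]-2\,{\rm tr}\,W^2+hm\|f\|^2+Cg\|J\|^2. \tag{23}$$

**Cancellation of the logarithm.** With $\Delta=d-d'$, the two traces in (23) together equal
$$\sum_{k,k'}|\tilde f(k-k')|^2\left\{\Big(\Delta-\frac{2\Delta^2}{d+d'}+\frac{d\,\Delta^2}{(d+d')^2}\Big)\hat\Gamma(k')+\frac{2\Delta^2}{(d+d')^2}\right\}.$$
Insert (21). With $2/d'$ in place of $\hat\Gamma(k')$, the curly bracket reduces to $4\Delta/(d+d')$. This is antisymmetric in $k,k'$, so its sum is exactly zero.

The coefficient of $\hat\Gamma_1\ge0$ is at most $\Delta$. The two traces are therefore bounded by
$${\rm tr}[(fDf-Df^2)\Gamma_1]=\sum_{\langle xy\rangle}(f_x-f_y)^2\,\Gamma_1(x-y)\le C\|\nabla f\|^2.$$

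**The remainder.** Let $p_u$ be the kernel of $e^{-uD}$. An edge $\langle xy\rangle$ contributes to $W_{zz'}$ the integral, against $e^{-2g'u}du$, of
$$(f_y-f_x)\,\{p_u(z-x)p_u(y-z')-p_u(z-y)p_u(x-z')\}.$$
The curly bracket is a sum of two products, each containing one lattice gradient of $p_u$. We have $\|\nabla p_u\|_1\le Cu^{-1/2}$. By (21), we also have $\|p_u*\Gamma\|_\infty\le C(1+\ln_+(1/gu))$. Young's convolution inequality now gives
$$\|J\|\le C\|\nabla f\|\int_0^\infty e^{-2gu}u^{-1/2}\big(1+\ln_+(1/gu)\big)\,du\le Cg^{-1/2}\|\nabla f\|.$$
Thus $\langle(\mathcal LY)^2\rangle\le hm\|f\|^2+C\|\nabla f\|^2$.

Finally, take $F=(f,\eta)$ in (20), so that
$$\langle Y\cdot\nabla F\rangle=m\,\big(f,\,2g'(D+2g')^{-1}f\big).$$
If $\|\nabla f\|^2\le g\|f\|^2$, Jensen's inequality shows that this is at least $m\|f\|^2/2$. For such $f$,
$$\langle(f,\eta)^2\rangle\ge\frac{m^2\|f\|^4}{4\,\big(hm\|f\|^2+C\|\nabla f\|^2\big)}. \tag{24}$$
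The stiffness in (24) is a constant, although $K$ and $n$ are of order $\ln(1/g)$. This is a nonperturbative counterpart of the logarithmic subtraction in the Coulomb gas temperature of [7].

### 4.3 Dependence on the field and on the temperature

We now combine (19) and (24), in the spirit of the arguments for a divergent longitudinal susceptibility in [20, 22].

Let $r=C_1(hm)^{-1/2}$. Take $f(x)=(1-|x|_\infty/r)_+$ if $r\le L/4$, and $f\equiv1$ otherwise. Since $hm\le Cg$, the condition for (24) holds when the constant $C_1$ is large.

The function $\rho=f*f/\|f\|^2$ takes values in $[0,1]$ and satisfies
$$\sum_x\rho\,G_\perp=\frac{\langle(f,\eta)^2\rangle}{\|f\|^2}\ge c\,\frac mh,\qquad\sum_x\rho^2\le\frac C{hm}.$$
For $0\le\alpha\le1$, completing the square gives
$$\frac{G_\perp^2}{G_\perp+2m^2}\ge2\alpha G_\perp-\alpha^2(G_\perp+2m^2)\ge\alpha G_\perp-2\alpha^2m^2.$$
Insert $\alpha=\epsilon\rho(x)$ in (19) and choose $\epsilon$ small. Then
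$$\frac{\partial m}{\partial h}\ge(c\epsilon-C\epsilon^2)\frac mh\ge\theta\,\frac mh$$
for a constant $0<\theta\le1/2$.

We integrate from $h$ to $g$. By Ginibre's inequalities, $m$ and $n$ increase with $t$. For all $t\le t_0$ we therefore have
$$m\le Cb^\theta,\qquad n\le C\ell. \tag{25}$$

Let $p=(\nu,t)$ and $p'=(\nu',t')$ satisfy $t,t'\le t_0$ and $|p-p'|\le1$. The corresponding couplings $(\lambda,\mu)$ differ by at most $Cg\ell|p-p'|$.

To compare the two zero-field systems, switch on the field, change the couplings, and switch the field off again. By (16), (17) and (25), $n$ and $q$ change by at most
$$C\ell\,b^{2\theta}+C\ell^4|p-p'|/b.$$
We choose $b=|p-p'|^{1/2}$. By (6), at zero field,
$$|\nabla P_{D_0}(p)-\nabla P_{D_0}(p')|\le C\ell^5|p-p'|^\theta. \tag{26}$$

A simpler version applies to $(\lambda,\mu)$ in any compact subset of $\{\lambda>0\}$, with $h\le1$ and constants depending on that subset. The identity $\langle\varphi\cdot\nabla S\rangle=2L^2$ gives $\lambda q\le2+\mu n+hm$. Since $m^4\le n^2\le q$, this bounds $n$ uniformly in $L$.

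Taking $W=0$ in (22) then gives (24) for every $f$, with $C$ replaced by $n$. The argument of this subsection, with $g$ replaced by 1, shows that $n$ and $q$ are Hölder continuous at zero field, uniformly in $L$.

### 4.4 The latent heat for a general cutoff

We return to an arbitrary $D$ satisfying (2), at zero field. Let $p=(\nu,t)$ satisfy $|\nu-1|\le1/4$ and $-\ell+1\le t\le t_0-1/2$.

Put $\delta=g^{1/24}$, and let $e$ be a coordinate unit vector of either sign. Convexity, (13) and (26) give
$$\partial_eP_D(p)\le\frac{P_D(p+\delta e)-P_D(p)}\delta\le\partial_eP_{D_0}(p)+C\ell^5\delta^\theta+\frac{2g^{1/12}\ell^C}\delta.$$
Using both signs of $e$, we get
$$|\nabla P_D(p)-\nabla P_{D_0}(p)|\le\ell^Cg^{\theta/24}. \tag{27}$$

A change of $(\lambda,\mu)$ by $g\delta$ moves $p$ by at most $C\ell\delta$. By (26) and (27), it changes $\nabla P_D$ by at most $\ell^Cg^{\theta/24}$. By (6), the same bound holds for $n$ and $q$. Choosing $c=\theta/25$ absorbs the logarithms, and we arrive at the final result.

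> **Theorem.** For every $A$ and $R$ there are $c,g_0>0$ with the following property. Let $g\le g_0$, let $K$ satisfy (3), let $D$ satisfy (2), and let $L\ge1/g$ be a power of two.
>
> 1. If $|\lambda-g|+|\mu-gK|\le g^{25/24}$, then
> $$|n(\lambda,\mu)-n(g,gK)|+|q(\lambda,\mu)-q(g,gK)|\le g^c.$$
> 2. At these couplings, $\langle:\!|\varphi_0|^2\!:\rangle$ and $\langle:\!|\varphi_0|^4\!:\rangle$ differ by at most $g^c$ from their values in the lattice model with the same $\nu$ and $t$.
>
> Moreover, for $D=D_0$, the functions $n$ and $q$ are locally Hölder continuous on the whole half-plane $\lambda>0$, uniformly in $L$.

The interval in part 1 does not shrink with $L$, so the estimate bounds any discontinuity that develops as $L\to\infty$. An area $\xi^2$ contains $X=1/(gK)$ sites. By (4), for $K\ge1$ and large $X$,
$$\text{latent heat per area }\xi^2\ \le\ k_{\rm B}T\,\frac{g^c}{4K}\ \le\ k_{\rm B}T\,X^{-c}. \tag{28}$$
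For the nearest neighbor lattice, the latent heat is exactly zero at every $K$ and $\xi/a$.

## 5. Summary and conclusions

We have bounded the discontinuities of the two-dimensional GL model for a general short-distance cutoff. The result covers both regularizations of Bormann and Beck, as well as arbitrary non-ferromagnetic dispersions obeying (2).

The transition proposed in [7] dissociates a finite fraction of the pairs in a dense vortex gas. One would expect it to release an energy at least of order $k_{\rm B}T$ in an area $\xi^2$. Equation (28) excludes this at large $\xi/a$, the regime most favorable to the proposal. Part 2 of the theorem also shows that, to the stated accuracy, the cutoff enters the equation of state only through the Wick subtractions.

The exact vanishing for the nearest neighbor lattice is essentially contained in the classical methods [13, 14, 21]. The new results are the cutoff-independent inequality (24) and the resulting power bound for general cutoffs.

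The result stops short of a complete description in three respects.

* For non-ferromagnetic cutoffs, a transition with latent heat smaller than (28) is not excluded.
* For those cutoffs, the proof covers the range (3). That this range contains the true transition, and not only the one predicted in [7], is taken from numerical work [11].
* We have not proved that the helicity modulus jumps by exactly the universal amount when the amplitude fluctuates.

Some condition like (2) is presumably necessary, since additional soft modes are expected to produce a first order transition by Brazovskii's mechanism [23].
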